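\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bx}{\mathbin{\square}}

\title{Intrinsic linking and complete graph minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Complicated links are known to appear in every embedding of a large complete graph. We prove a converse. If every embedding of a graph contains a large piece of chain mail, as measured by linking numbers mod two, then the graph has a large complete minor.

More generally, a graph with no $K_t$ minor has an embedding in which every 2-connected linking pattern is a blow-up of a graph of bounded tree-width. In the other direction, every linking matrix of tree-width $k$ is forced, modulo any given power of two, by a graph of tree-width at most $3k+9$.
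\end{abstract}

\maketitle

\section{Introduction}

Conway and Gordon \cite{CG} and Sachs \cite{Sa} showed that $K_6$ cannot be embedded in space without a pair of cycles of odd linking number. Robertson, Seymour and Thomas \cite{RST} supplied the converse: a graph has this property only if it has a minor in the Petersen family.

The first of these theorems has been extended a long way. Large complete graphs force large linking numbers \cite{Fl,ST}, and links of many components with all pairwise linking numbers large \cite{FMN}. Fleming and Diesl \cite{FD} showed that they force divisibility by powers of two, and Fleming \cite{Fle} and Tuffley \cite{Tu} treated other moduli. In all of this work the links are found in a complete graph. Our subject is the corresponding converse. For which links is a large complete graph really needed?

The \emph{pattern} of a link is the graph whose vertices are its components, two being adjacent when their linking number is odd. A graph $G$ \emph{forces} $H$ if every embedding of $G$ contains a link whose pattern is isomorphic to $H$. We have to work with congruences, because every graph has an embedding in which no linking number is zero \cite{FMN}. We call a link whose pattern is the $n\times n$ grid a piece of \emph{$n\times n$ chain mail}.

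In this language, \cite{RST} identifies the graphs that force a single edge. We show that forcing chain mail is equivalent to having complete minors.

\medskip
\noindent\textbf{Theorem \ref{chainmail}.}\ \textsl{For a class of graphs $\mathcal G$ the following are equivalent.
\begin{enumerate}
\item Every complete graph is a minor of a member of $\mathcal G$.
\item Every pattern is forced by a member of $\mathcal G$.
\item For every $n$, some member of $\mathcal G$ forces $n\times n$ chain mail.
\end{enumerate}}
\medskip

This follows from a description of the patterns that can be forced in the absence of a complete minor. Two vertices are \emph{twins} if they have the same neighbors among the remaining vertices. This is an equivalence relation. A \emph{blow-up} of a graph is obtained by replacing each vertex with a nonempty clique or independent set, and each edge with a complete bipartite graph.

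\medskip
\noindent\textbf{Theorem \ref{structure}.}\ \textsl{For every $t$ there is a $k$ such that every graph with no $K_t$ minor has an embedding in which every 2-connected pattern is a blow-up of a graph of tree-width at most $k$.}
\medskip

Conversely, patterns of small tree-width need no large complete minor. The \emph{support} of a symmetric matrix $M$ is the graph with an edge $ij$ whenever $i\ne j$ and $M_{ij}\neq0$.

\medskip
\noindent\textbf{Theorem \ref{forcing}.}\ \textsl{Let $M$ be a symmetric $n\times n$ integer matrix whose support has tree-width at most $k$, and let $r\ge1$. There is a graph of tree-width at most $3k+9$, every embedding of which contains an oriented link $C_1,\dots,C_n$ with $\lk(C_i,C_j)\equiv M_{ij}$ mod $2^r$ for all $i\neq j$.}
\medskip

The least tree-width of a graph forcing $H$ lies between $\tw(H)$ and $3\tw(H)+9$ (Corollary \ref{twcor}). All the power of two conditions considered in \cite{FD} are forced by graphs with no $K_{14}$ minor (Corollary \ref{keys}). Taken together, the two theorems answer our question for all sparse patterns, and for all 2-connected patterns with small twin classes.

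\medskip
\noindent\textbf{Theorem \ref{classify}.}\ \textsl{Fix $s$, and let $\mathcal H$ be a family of graphs, each of which either has no $K_{s,s}$ subgraph, or is 2-connected with twin classes of size at most $s$. Some proper minor-closed class contains graphs forcing each member of $\mathcal H$ if and only if $\mathcal H$ has bounded tree-width.}
\medskip

The blow-ups in Theorem \ref{structure} do occur.

\medskip
\noindent\textbf{Theorem \ref{torus}.}\ \textsl{For every $n$, some toroidal graph forces the pattern $K_n$.}
\medskip

So any number of pairwise linked components can be forced on the torus. If we ask instead that the pairs in a perfect matching have even linking number and all other pairs odd, then by Theorem \ref{classify} arbitrarily large complete minors are required.

We do not determine exactly which blow-ups can be forced in a proper minor-closed class. Our forcing graphs come from Ramsey's theorem, a tool introduced to spatial graphs by Negami \cite{Ne}, and we make no attempt to estimate their number of vertices.

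All graphs are finite and all embeddings are tame. An embedding of a graph induces an embedding of each of its minors, and the links of the minor occur in the original graph. Hence whatever is forced by a minor of $G$ is forced by $G$. A \emph{tree-decomposition} of $G$ consists of a tree $T$ and bags $V_x\subseteq V(G)$, for $x\in T$, such that each edge lies in a bag and the bags containing a given vertex form a nonempty subtree. The tree-width $\tw(G)$ is the least possible value of $\max|V_x|-1$.

\section{The basic forcing construction}

We will build each component along a subtree of a large tree, and then correct the linking numbers one pair at a time. The difficulty is that an embedding may link distant parts of the graph in an arbitrary way. The first lemma makes this linking uniform, so that it can be made to cancel.

A \emph{binary tree} is a finite nonempty set of words in $0,1$ that is closed under taking prefixes. Write $2^{<N}$ for the tree of all words of length less than $N$. An ordered pair of nodes $(u,v)$ is in one of seven \emph{positions}:
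\begin{itemize}
\item $u=v$;
\item $v$ extends $u0$, or $v$ extends $u1$;
\item $u$ extends $v0$, or $u$ extends $v1$;
\item neither extends the other, and $u$ is to the left or to the right of $v$.
\end{itemize}
Here a word is considered to extend itself.

A \emph{strong subtree} of $2^{<N}$ is a subset with a single root, each of whose levels lies in one level of $2^{<N}$, in which each node $u$ outside the last level has exactly two immediate successors, one extending $u0$ and one extending $u1$. We use the following case of Milliken's theorem \cite{Mi}. Given $h$ and $c$, there is an $N$ such that, for every $c$-coloring of the three-level strong subtrees of $2^{<N}$, some $h$-level strong subtree has all of its three-level strong subtrees of the same color.

\begin{lemma}\label{ramsey}
Given a binary tree $T$ and $c\geq1$, there is an $N$ with the following property. For every $c$-coloring of the ordered pairs of nodes of $2^{<N}$, there is a map $\phi\colon T\to2^{<N}$ such that $\phi(ui)$ extends $\phi(u)i$ whenever $ui\in T$, and the color of $(\phi u,\phi v)$ depends only on the position of $(u,v)$.
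\end{lemma}

\begin{proof}
Identify each three-level strong subtree with $2^{<3}$, and color it by the list of the colors of its ordered pairs. Milliken's theorem gives a monochromatic strong subtree with $|T|+2$ levels, which we identify with $2^{<|T|+2}$. Number the nodes of $T$ by $0,1,2,\dots$ in lexicographic order. Send the root to the root, and let $\phi(ui)$ be $\phi(u)i$, padded with zeros until its length is the number of $ui$.

Each pair $(\phi u,\phi v)$ lies in a three-level strong subtree, in a place determined by the position of $(u,v)$. If $u=v$, we take $\phi u$ as the root. If $v$ extends $ui$, we take $\phi u$ as the root and $\phi v$ as the node $i$. If $u$ is to the left of $v$, then $\phi u$ is shorter than $\phi v$, and the letter of $\phi v$ that follows its first $|\phi u|$ letters is $0$. So we may take their longest common prefix as the root, $\phi u$ as the node $0$, and $\phi v$ as the node $10$. The other positions are the reverses of these.
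\end{proof}

Fix $q=2^r$ and $m$, and consider the Cartesian product $G=2^{<N}\bx K_m$. It has a copy of $K_m$ at every node, whose edges we call \emph{horizontal}. For each vertex $x$ of $K_m$ it has a copy of the tree, which we call the \emph{rail} $x$. We have $\tw(G)\le m$, since we can pass from the $K_m$ at a node to the $K_m$ at an adjacent node one rail at a time, using bags of size $m+1$.

Take a diagram of an embedding of $G$. For oriented edges $e,f$, let $B(e,f)$ be the sum of the signs of the crossings at which $e$ passes over $f$, and extend $B$ bilinearly to 1-chains. For disjoint oriented cycles, $B(C,D)=\lk(C,D)$.

For an oriented edge $a=xy$ of $K_m$ and a node $u$, let $a^u$ be the path that follows rail $x$ from the root to $u$, crosses to rail $y$, and returns to the root. Extend this linearly to all 1-chains $a$ of $K_m$, and put
\[
B_{uv}(a,b)=B(a^u,b^v)\bmod q .
\]
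Suppose a cycle $C$ has horizontal part $a_u$ at the node $u$. Then $C=\sum_u a_u^u$. Indeed, the difference is a chain on the rails whose boundary lies over the root, and each rail is a tree. So if $D$ is disjoint from $C$ and has horizontal parts $b_v$, then
\begin{equation}\label{formula}
\lk(C,D)\equiv\sum_{u,v}B_{uv}(a_u,b_v)\pmod q .
\end{equation}
We call $\sum_u a_u$ the \emph{shadow} of $C$. It is a 1-cycle of $K_m$.

The number of possible forms $B_{uv}$ depends only on $m$ and $q$. Given a binary tree $T$, we take $N$ large and apply Lemma \ref{ramsey} to this coloring. Then $G$ contains a subdivision of $T\bx K_m$, with its horizontal edges at the nodes $\phi u$. We work in this subdivision and write $u$ for $\phi u$. Thus \emph{$B_{uv}$ depends only on the position of $(u,v)$}.

Set aside six \emph{spare} rails. Suppose that a cycle runs along a non-spare rail $h$ from $u$ to $u'=u0$, and let $x,y,z$ be distinct spare rails. A \emph{short excursion} replaces this step by
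\[
(u,h),\ (u,x),\ (u,z),\ (u',z),\ (u',x),\ (u',h).
\]
It does not change the shadow. The corresponding \emph{long excursion} visits $(u,y)$ between $(u,x)$ and $(u,z)$. It differs from the short one by the oriented triangle $\alpha=xy+yz+zx$ at the node $u$. We say that both excursions are \emph{along $\alpha$}.

A \emph{block} is a sequence $u,u0,\dots,u0^7$ of eight nodes, none of which has a child ending in $1$. We divide it into four \emph{slots} of two consecutive nodes. Suppose that disjoint cycles $C,D$ run down through a block on non-spare rails, and let $\alpha,\beta$ be oriented triangles of spare rails. A \emph{twist} of $C$ and $D$ is a change of the following kind.
\begin{itemize}
\item $C$ makes an excursion along $\alpha$ in a slot $s$, and one along $-\alpha$ in another slot $s'$. These are both short or both long.
\item $D$ makes an excursion along $\beta$ in a slot $t$, and one along $-\beta$ in another slot $t'$. These are both short or both long.
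\end{itemize}
If $C$ and $D$ use a common slot, we require $\alpha$ and $\beta$ to be disjoint. The cycles then remain disjoint, and their shadows do not change.

\begin{lemma}\label{twist}
Let $C,D$ be components of a link in $T\bx K_m$ that run down through a block. Suppose that the link uses no horizontal edge and no spare rail in this block. Then a twist of $C$ and $D$ changes no linking number mod $q$ except $\lk(C,D)$. The change in $\lk(C,D)$ mod $q$ depends only on the rails and slots used, and not on the block. For some twist this change is odd.
\end{lemma}

\begin{proof}
A node outside the block has the same position relative to all eight nodes of the block. The new horizontal parts of $C$ sum to zero, as do those of $D$. So in \eqref{formula} the new terms with one node outside the block cancel. What remains is a change in $\lk(C,D)$ by
\[
\Delta=\sum_{u,v\text{ in the block}}B_{uv}(a_u,b_v),
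\]
and this does not depend on the block.

Suppose that $\Delta$ is even for every twist. Write $E$, $P$, $Q$ for the form $B_{uv}$ when $u=v$, when $v$ extends $u0$, and when $u$ extends $v0$, respectively. Fix the triangles and slots, and take the alternating sum of $\Delta$ over the four choices of short or long. Naming each slot by its first node, we find that
\[
(B_{st}-B_{s't}-B_{st'}+B_{s't'})(\alpha,\beta)
\]
is even. The choice of slots $(s,s',t,t')=(1,3,2,4)$ gives $P(\alpha,\beta)\equiv Q(\alpha,\beta)$ mod $2$ for all triangles $\alpha,\beta$. The choice $(2,1,2,3)$ gives $E(\alpha,\beta)\equiv P(\alpha,\beta)$ mod $2$ for disjoint triangles.

Triangles at different nodes are disjoint cycles, so the symmetry of linking number gives $P(\alpha,\beta)=Q(\beta,\alpha)$. Hence $P$ is a symmetric bilinear form on the mod 2 cycle space of the spare $K_6$. Extend it to a symmetric form on all mod 2 1-chains. Each unordered pair of disjoint edges of $K_6$ is separated by exactly two of the ten pairs of disjoint triangles. So the sum of $P(\alpha,\beta)$ over these ten pairs is even.

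The sum of $E(\alpha,\beta)$ is then even as well. But this is the sum of the ten linking numbers in an embedded $K_6$, which is odd by \cite{CG,Sa}.
\end{proof}

\begin{thm}\label{forcing}
Let $M$ be a symmetric $n\times n$ integer matrix whose support has tree-width at most $k$, and let $r\ge1$. There is a graph of tree-width at most $3k+9$, every embedding of which contains an oriented link $C_1,\dots,C_n$ with $\lk(C_i,C_j)\equiv M_{ij}$ mod $2^r$ for all $i\neq j$.
\end{thm}

\begin{proof}
Let $q=2^r$. Take a tree-decomposition of the support of $M$ of width at most $k$, indexed by a binary tree. Replace each node by a path $u,u0,u00,\dots$ of $8qn^2+2$ nodes, all with the same bag, and attach the children to the last node. Call the new tree $T$, and let $T_i$ be the subtree of nodes whose bags contain $i$. For each pair $i<j$ with $T_i\cap T_j\neq\emptyset$, reserve $q$ blocks in $T_i\cap T_j$. We choose all these blocks to be disjoint, and to avoid the first and last nodes of the paths.

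Coloring greedily from the root, give each index one of $k+1$ colors so that indices with intersecting subtrees have different colors. Let $m=3(k+1)+6$. Assign a left, a middle and a right rail to each color, leaving six spare rails. Take $G=2^{<N}\bx K_m$ as above, embed it arbitrarily, and pass to the subdivision of $T\bx K_m$.

Let $\lambda,\mu,\rho$ be the left, middle and right rails for the color of $i$. We let $C_i$ travel around $T_i$, going down on $\lambda$ and up on $\rho$. It turns along $\rho\mu\lambda$ at the top of $T_i$, and along $\lambda\mu\rho$ at each node with no child in $T_i$. At a node $u$ with both children in $T_i$, it goes around the left branch, then follows
\[
(u0,\rho),\ (u0,\mu),\ (u,\mu),\ (u1,\mu),\ (u1,\lambda),
\]
and then goes around the right branch. The $C_i$ are disjoint cycles with no horizontal edges in the reserved blocks. The shadow of $C_i$ is a 1-cycle supported on the path $\lambda\mu\rho$, so it is zero.

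Suppose $T_i\cap T_j=\emptyset$, so that $M_{ij}=0$. After exchanging $i$ and $j$ if necessary, no node of $T_i$ lies below the top node of $T_j$. Then each $u\in T_i$ has the same position relative to all $v\in T_j$. Since $C_j$ has zero shadow, \eqref{formula} gives $\lk(C_i,C_j)\equiv0$ mod $q$.

Suppose $T_i\cap T_j\ne\emptyset$. By Lemma \ref{twist}, there is a twist that changes $\lk(C_i,C_j)$ by an odd residue and changes nothing else mod $q$. An odd residue generates $\Z/q$. So by performing this twist in a suitable number of the reserved blocks, we obtain $\lk(C_i,C_j)\equiv M_{ij}$. Doing this for each such pair gives the link.
\end{proof}

\begin{cor}\label{keys}
For all $n$ and $r$ there is a graph of tree-width at most $12$, every embedding of which contains a non-split link $L,Z_1,\dots,Z_n$ in which all linking numbers are divisible by $2^r$ and $\lk(L,Z_i)\ne0$ for all $i$.
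\end{cor}

\begin{proof}
Work modulo $2^{r+1}$, and let $M$ be $2^r$ times the adjacency matrix of a star.
\end{proof}

\section{Gluing along a tree-decomposition}

We now turn to constructing embeddings with few links. Let $(V_x)_{x\in T}$ be a tree-decomposition of $G$, and assign each edge of $G$ to one node whose bag contains it. Let $\Gamma_x$ consist of $V_x$, the edges assigned to $x$, and one new vertex $p_{xy}$ for each neighbor $y$ of $x$ in $T$. We join $p_{xy}$ to every vertex of $V_x\cap V_y$. We call $p_{xy}$ a \emph{port}, and its neighbors its \emph{feet}.

Embed each $\Gamma_x$ in its own oriented $S^3$, and take vertex connected sums at the ports. That is, for each edge $xy$ of $T$, remove small balls around $p_{xy}$ and $p_{yx}$. Glue the boundary spheres by an orientation reversing map that matches the two points belonging to each vertex of $V_x\cap V_y$. The result is $S^3$, divided by spheres into pieces indexed by $T$. It contains a graph obtained from $G$ by expanding each vertex to a tree. Contracting these trees gives an embedding of $G$, which we call the \emph{glued embedding}.

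Each link in $G$ lifts to the expanded graph with the same linking numbers. For a cycle $C$, let $T_C$ be the subtree of $T$ formed by the pieces that its lift meets. For $x\in T_C$, the \emph{trace} $C_x$ is the closed walk in $\Gamma_x$ obtained by collapsing the part of the lift beyond each sphere to the corresponding port. The trace contains at least one vertex of $V_x$. Each such vertex lies on $C$ and is visited only once. The trace passes through $p_{xy}$ exactly when $y\in T_C$, and it then uses at least two feet of that port.

\begin{lemma}\label{glue}
Let $C,D$ be disjoint cycles in the glued embedding. If $T_C\cap T_D=\emptyset$, then $\lk(C,D)=0$. If $T_C\cap T_D=\{x\}$, then $C_x$ and $D_x$ are disjoint, and $\lk(C,D)=\lk(C_x,D_x)$.
\end{lemma}

\begin{proof}
In the first case one of the spheres separates the two lifts. In the second, the complement of the piece $x$ is a union of balls, each of which meets at most one of the lifts. Identify these balls with the ones that were removed. Within each ball we can homotope the arcs of that lift to the arcs of its trace, keeping their ends fixed and never meeting the other lift.
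\end{proof}

\begin{cor}\label{twcor}
The least tree-width of a graph that forces $H$ is at least $\tw(H)$ and at most $3\tw(H)+9$.
\end{cor}

\begin{proof}
The upper bound is Theorem \ref{forcing}. For the lower bound, suppose that $G$ forces $H$, and take the glued embedding for an optimal tree-decomposition of $G$. By Lemma \ref{glue}, the subtrees $T_C$ give a tree-decomposition of the pattern of any link. At most $|V_x|$ of them contain $x$.
\end{proof}

\section{Excluded minor constructions}

We use the structure theorem of Robertson and Seymour \cite{RS}, in the form given by Diestel, Kawarabayashi, M\"uller and Wollan \cite{DKMW}. The \emph{torso} at a node $x$ is obtained from $G[V_x]$ by making $V_x\cap V_y$ complete for each neighbor $y$ of $x$.

\begin{thm}[\cite{RS,DKMW}]\label{gmst}
For every $t$ there is a $g$ such that every graph with no $K_t$ minor has a rooted tree-decomposition with the following properties at each node $x$. There is a set $A\subseteq V_x$ with $|A|\le g$ such that the torso minus $A$ is a union $G_0\cup G_1\cup\dots\cup G_d$, with $d\le g$, and:
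\begin{enumerate}
\item $G_0$ is embedded in a closed connected surface $\Sigma$ of Euler genus at most $g$.
\item The graphs $G_1,\dots,G_d$, called vortices, are pairwise disjoint. There are disjoint discs $D_1,\dots,D_d$ in $\Sigma$ such that $D_i$ meets $G_0$ exactly in the common vertices of $G_i$ and $G_0$, and these lie on $\partial D_i$.
\item These common vertices can be listed as $w_1,\dots,w_l$, in order around $\partial D_i$, so that $G_i$ has a path-decomposition $X_1,\dots,X_l$ with $w_j\in X_j$ and $|X_j|\le g$.
\item If $y$ is the parent of $x$, then $V_x\cap V_y\subseteq A$. If $y$ is a child, then $(V_x\cap V_y)\setminus A$ is contained in a bag $X_j$ of a vortex, or in a vertex, an edge or a facial triangle of $G_0$.
\end{enumerate}
\end{thm}

We may assume that no triangular face contains a disc $D_i$. A vortex in such a face has at most $3g$ vertices, so we can discard it after increasing $g$ and moving its vertices outside $G_0$ into $A$. In this section, \emph{bounded} means bounded in terms of $t$.

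Fix a node $x$. We draw $\Gamma_x-A$ on $\Sigma$ in general position, leaving out the port to the parent. Edges of $G_0$ keep their places. A port whose feet outside $A$ lie in a vertex, edge or facial triangle of $G_0$ is drawn beside that vertex, alongside that edge, or inside that face. We call these \emph{surface ports}. So far, the only crossings are between edges at two ports in the same triangular face.

Identify $D_i$ with $[0,l+1]\times[0,1]$, with $w_j=(j,0)$. Put every other vertex $v$ of $G_i$ at an abscissa $j$ with $v\in X_j$. Put each remaining port belonging to this vortex at an abscissa $j$ such that $X_j$ contains its feet outside $A$. Draw all these vertices and their edges in the lower half of the rectangle, keeping each edge within $1/4$ of the range of abscissae between its ends. The bags containing a vertex are consecutive, and adjacent vertices share a bag. Therefore:
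\begin{quote}
$(*)$\quad An edge in $D_i$ that comes within $1/2$ of the vertical line at $j$ has an end in $X_j$.
\end{quote}

Remove from $\Sigma$ a small open disc that misses the drawing, and embed the resulting surface $F$ in $S^3$. Separate the crossings by a small perturbation. Then add $A$, the port to the parent, and their edges in any way. This embeds $\Gamma_x$. Doing so at every node, we give $G$ the glued embedding.

The Gordon--Litherland form \cite{GL} is a symmetric bilinear form $\langle\ ,\ \rangle$ on the free abelian group $H_1(F;\Z)$, which has rank at most $g$. Its value on two curves is the linking number of the first with the push-off of the second to both sides of $F$. Hence, if two traces miss $A$ and have disjoint drawings, then
\begin{equation}\label{gl}
\lk(C_x,D_x)=\tfrac12\langle C_x,D_x\rangle .
\end{equation}

Now let $\cL$ be the set of components of a link in $G$, and put $\cL_x=\{C\in\cL: x\in T_C\}$. Divide $\cL_x$ into three parts:
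\begin{itemize}
\item $\cA_x$, the members whose trace meets $A$;
\item $\cV_x$, the other members whose trace contains a vertex of a vortex;
\item $\cS_x$, the rest.
\end{itemize}
Clearly $|\cA_x|\le g$. We say that a member \emph{meets} $X_j$ if its trace does. Two members outside $\cA_x$ cannot use the same surface port, or two surface ports in the same triangle, since each of them would need two out of three available vertices. Together with $(*)$, this gives the following.
\begin{quote}
$(**)$\quad If $C,D\in\cV_x\cup\cS_x$ are distinct and meet no common vortex bag, then $T_C\cap T_D=\{x\}$, and their traces have disjoint drawings.
\end{quote}

The first lemma is a version of a standard argument about vortices; see \cite{Gr}.

\begin{lemma}\label{vortex}
Form a graph on $\cV_x$ by joining two members when they meet a common vortex bag. This graph has bounded tree-width.
\end{lemma}

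\begin{proof}
Let $W$ be the following graph on the vertices $w_j$ of all the vortices. Join consecutive vertices $w_j,w_{j+1}$ of each vortex. Also join $w$ to $w'$ if the trace of a member of $\cV_x$ has a segment from $w$ to $w'$ whose interior lies outside the discs.

Replace each passage through a surface port by the edge of $G_0$ between the two feet used. These segments then become internally disjoint paths in $G_0$. So $W$ embeds in $\Sigma$, even after we add a hub in each disc, adjacent to all of its $w_j$. With the hubs added, every component has diameter at most $3g$. Graphs of bounded genus and bounded diameter have bounded tree-width \cite{Ep}, so $W$ has a tree-decomposition of bounded width.

For $C\in\cV_x$, let $W_C$ be the set of vertices $w_j$ such that $C$ meets $X_j$. We claim that $W_C$ is connected in $W$. Each vortex vertex of $C_x$ contributes a path of consecutive $w_j$. Two successive vortex vertices of $C_x$ either share a bag, or are joined by a segment outside the discs and so are adjacent in $W$. This proves the claim.

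Now replace each $w_j$, throughout the decomposition of $W$, by the at most $g$ members of $\cV_x$ that meet $X_j$. This gives the required tree-decomposition.
\end{proof}

Call a member of $\cV_x$ \emph{essential} if its trace is nonzero in $H_1(F;\Z/2)=H_1(\Sigma;\Z/2)$.

\begin{lemma}\label{essential}
The number of essential members of $\cV_x$ is bounded.
\end{lemma}

\begin{proof}
The drawing of an essential trace contains a simple closed curve that is nonzero in $H_1(\Sigma;\Z/2)$. There are at most $2^g$ homology classes and at most $g$ vortices, and the graph of Lemma \ref{vortex} has bounded chromatic number. So if there are enough essential members, we can find three with the following properties. They all meet the same vortex $G_i$, no two of them meet a common bag of any vortex, and their curves $c_1,c_2,c_3$ lie in the same nonzero class. By $(**)$, their drawings are disjoint.

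Take a vertex of $G_i$ on one of these three traces. By $(*)$, the vertical segment from this vertex to the upper half of $D_i$ misses the other two drawings. The upper half of $D_i$ misses all three drawings, and each drawing is connected. It follows that a single component of $\Sigma\setminus(c_1\cup c_2\cup c_3)$ borders on all three curves.

Consider the dual graph, which has a vertex for each component and an edge for each curve. Any two of the curves bound mod 2, and no single one does. So any two edges of the dual graph form a cut, and no edge is a bridge. The dual graph is therefore a triangle. But no vertex of a triangle lies on all three edges.
\end{proof}

\begin{lemma}\label{twins}
If the pattern $H$ of $\cL$ is 2-connected, then $\cS_x$ meets a bounded number of twin classes of $H$.
\end{lemma}

\begin{proof}
Call $C\in\cS_x$ \emph{exceptional} if its trace shares a port with another trace. This port must be a surface port. Since $C$ uses two of its at most three feet outside $A$, the other trace uses an edge from the port to $A$. At most $2g$ edges at $A$ are used by traces, and each surface port is used by at most one member of $\cS_x$. So there are at most $2g$ exceptional members.

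Sort the remaining members of $\cS_x$ by their class in $H_1(F;\Z/4)$ and their set of neighbors in $\cA_x$. There are at most $8^g$ possibilities. We claim that distinct members $C,C'$ of the same sort are twins.

Suppose $C_x$ uses the port $p_{xy}$. Then $C$ is the only component whose subtree contains the edge $xy$. By Lemma \ref{glue}, $H-C$ has no edges between components on opposite sides of $xy$. Since $H-C$ is connected and $C'$ is on the side of $x$, no component other than $C$ reaches the side of $y$. It follows that all neighbors of $C$ lie in $\cL_x$. The same is true of $C'$.

The two have the same neighbors in $\cA_x$ by assumption. Let $D$ be any other member of $\cL_x$. By $(**)$, Lemma \ref{glue} and \eqref{gl},
\[
\lk(C,D)-\lk(C',D)=\tfrac12\langle C_x-C'_x,D_x\rangle .
\]
This is even, because the class of $C_x-C'_x$ is divisible by $4$.
\end{proof}

\begin{thm}\label{structure}
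For every $t$ there is a $k$ such that every graph with no $K_t$ minor has an embedding in which every 2-connected pattern is a blow-up of a graph of tree-width at most $k$.
\end{thm}

\begin{proof}
Use the embedding constructed above, and let $\cL$ be a link whose pattern $H$ is 2-connected. Let $\cL'$ contain one component from each twin class. Then $H$ is a blow-up of the induced subgraph $H'$ on $\cL'$. We must bound the tree-width of $H'$.

For each node $x$, take the tree-decomposition given by Lemma \ref{vortex}, or a single empty bag if $\cV_x$ is empty. Add to every bag all of $\cA_x$, all of $\cS_x$, and all essential members of $\cV_x$. Then delete everything that is not in $\cL'$. Call the result $R_x$. By Lemmas \ref{essential} and \ref{twins}, its bags have bounded size.

For each neighbor $y$ of $x$, some bag of $R_x$ contains $\cL_x\cap\cL_y\cap\cL'$. Indeed, the members of $\cV_x$ that use $p_{xy}$ either all meet one vortex bag, or are at most one in number. For each edge $xy$ of $T$, join such a bag of $R_x$ to such a bag of $R_y$. In the resulting tree, the bags containing a given member of $\cL'$ form a nonempty subtree.

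It remains to show that if $C,D\in\cL'$ share no bag, then $\lk(C,D)$ is even. If $T_C\cap T_D=\emptyset$, this is Lemma \ref{glue}. Otherwise take $x\in T_C\cap T_D$. Then $C$ and $D$ are inessential members of $\cV_x$, and they meet no common vortex bag. Their traces have classes $2a$ and $2b$ for some $a,b\in H_1(F;\Z)$. By $(**)$, Lemma \ref{glue} and \eqref{gl}, we have $\lk(C,D)=2\langle a,b\rangle$.
\end{proof}

\begin{thm}\label{chainmail}
For a class of graphs $\mathcal G$ the following are equivalent.
\begin{enumerate}
\item Every complete graph is a minor of a member of $\mathcal G$.
\item Every pattern is forced by a member of $\mathcal G$.
\item For every $n$, some member of $\mathcal G$ forces $n\times n$ chain mail.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{forcing} shows that (1) implies (2), and (3) is a special case of (2). For $n\ge3$, the $n\times n$ grid is 2-connected, has no two distinct twins, and has tree-width $n$. So by Theorem \ref{structure}, a graph with no $K_t$ minor does not force it when $n>k$. Hence (3) implies (1).
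\end{proof}

\begin{thm}\label{classify}
Fix $s$, and let $\mathcal H$ be a family of graphs, each of which either has no $K_{s,s}$ subgraph, or is 2-connected with twin classes of size at most $s$. Some proper minor-closed class contains graphs forcing each member of $\mathcal H$ if and only if $\mathcal H$ has bounded tree-width.
\end{thm}

\begin{proof}
Bounded tree-width is sufficient by Theorem \ref{forcing}. Conversely, suppose $H\in\mathcal H$ is forced by a graph with no $K_t$ minor. Each maximal 2-connected subgraph $J$ of $H$ is the pattern of a sublink. So $J$ is a blow-up of a graph $J_0$ with $\tw(J_0)\le k$, where $k$ is given by Theorem \ref{structure}. It is enough to bound $\tw(J)$.

If $H$ is 2-connected with twin classes of size at most $s$, then $\tw(J)<s(k+1)$.

Suppose instead that $H$ has no $K_{s,s}$. Call a class of the blow-up \emph{large} if it has at least $2s$ members. A large class is an independent set with fewer than $s$ neighbors, none of which lies in a large class. In a tree-decomposition of $J_0$, replace each large class by its set of neighbors, and each other class by its members. For each vertex of a large class, add a leaf bag consisting of that vertex and its neighbors. This shows that $\tw(J)<2s(k+1)$.
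\end{proof}

\section{Toroidal constructions}

In the last section, large twin classes came from curves on a surface. We finish by showing that no other choice of embedding can avoid them.

\begin{thm}\label{torus}
For every $n$, some toroidal graph forces the pattern $K_n$.
\end{thm}

\begin{proof}
Let $U_N$ be the Cartesian product of two $N$-cycles, with its columns and rows numbered $1,\dots,N$. Since $K_6$ is toroidal, it is a minor of $U_p$ for some $p\ge5$. Put $\ell=p(2n+2)$, and embed $U_N$ in space for a large $N$. All linking numbers below are taken mod 2.

By the product form of Ramsey's theorem, we can choose $2\ell$ columns and $2\ell$ rows with the following property. For each $i,j\le4$, all unions of $i$ chosen columns and $j$ chosen rows have the same linking numbers, when they are identified in the order preserving way. Keep every second chosen column and row. These form a subdivision $U$ of $U_\ell$.

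A face of $U$ is a product $a\times b$ of two arcs between consecutive kept indices. In each coordinate one arc passes from $N$ to $1$, and we call it \emph{outer}. Every other arc has a chosen index in its interior.

We claim that the boundary of a face $R=a\times b$ has linking number zero with every cycle $Z$ of $U$ that is disjoint from it. Such a cycle is a mod 2 sum of face boundaries, rows and columns that are disjoint from $R$, so we may assume that $Z$ is one of these. By symmetry, we may also assume that the projection of $Z$ to the first coordinate misses $a$.

If $a$ is not outer, split it at an interior chosen index. This writes $\partial R$ as the sum of the boundaries of two rectangles. All three boundaries have the same linking number with $Z$, by the choice of rows and columns, so that number is zero. If $a$ is outer and $Z$ bounds a face, we apply the same argument to that face instead.

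Finally, suppose $a$ is outer and $Z$ is a column. If $b$ is not outer, we split $b$ in the same way. The sum of $\partial(a\times b)$ over all $b$ is a sum of two columns, and these have equal linking numbers with $Z$. So the claim holds for the outer $b$ as well.

Every $(2n+2)$nd row and column of $U$ together form a subdivision of $U_p$. This has a $K_6$ minor, so it contains disjoint cycles $C,D$ with odd linking number. Neither is contractible in the torus. Otherwise one of them would bound a disc missing the other, and summing over the faces in this disc would contradict the claim.

Measure distance in $U_\ell$ by the maximum of the two coordinate distances. For $1\le j\le n$, let $C_j$ be the curve at distance $j$ from $C$ on one fixed side. By our choice of spacing, $C,D,C_1,\dots,C_n$ are disjoint noncontractible cycles of $U$. Given any three of them, each two cobound an annulus that misses the third. By the claim, those two have the same linking number with the third. So all pairs in this family have the same linking number as $C$ and $D$, and the link $C_1,\dots,C_n$ has pattern $K_n$.
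\end{proof}

\end{document}
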